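\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\Der}{Der}
\newcommand{\owari}{\hfill$\square$}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{define}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Free paths of arrangements from Saito's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abe and Yamaguchi proved that two nested free arrangements are joined by a
free path if they differ by two hyperplanes, or by three hyperplanes in
dimension three. We prove both theorems by one short argument on a
$2\times2$ matrix, using only Saito's criterion. We also show that the
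second theorem fails in dimension four.
\end{abstract}

\section{Introduction}

Fix a field $\K$, put $V=\K^\ell$, and write $S=\K[x_1,\ldots,x_\ell]$ for
the coordinate ring of $V$ and $\Der S$ for its module of $\K$-linear
derivations. An \textbf{arrangement} $\A$ is a finite set of linear
hyperplanes $H=\ker\alpha_H$ in $V$. We do not require it to be essential.
Its defining polynomial is $Q(\A):=\prod_{H\in\A}\alpha_H$, and its
\textbf{logarithmic derivation module} is
$$
D(\A):=\{\theta\in\Der S\mid \alpha_H \text{ divides } \theta(\alpha_H)
\text{ for all } H\in\A\}.
$$
The arrangement is \textbf{free} when $D(\A)$ is a free $S$-module. In that
case $D(\A)$ has a homogeneous basis with $\ell$ members, whose degrees are
the \textbf{exponents} of $\A$.

Terao's addition-deletion theorem \cite{T1} compares free arrangements that
differ by a single hyperplane. It is then natural to ask whether a larger
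gap between two free arrangements can be crossed in single steps. Abe and
Yamaguchi \cite{AY}, who attribute the question to K\"uhne, formulated it as
follows.

\begin{define}[\cite{AY}]
A \textbf{free path} between free arrangements $\B\subset\A$ is a chain of
free arrangements from $\B$ to $\A$ in which each step adds one hyperplane.
\end{define}

Their two main results are these.

\begin{theorem}[Theorem 1.2, \cite{AY}]\label{two}
Let $H_1,H_2\in\A$. If $\A$ and $\A\setminus\{H_1,H_2\}$ are free, then
$\A\setminus\{H_1\}$ or $\A\setminus\{H_2\}$ is free.
\end{theorem}

\begin{theorem}[Theorem 1.3, \cite{AY}]\label{three}
Any two free arrangements $\B\subset\A$ in $\K^3$ with $|\A\setminus\B|=3$
are joined by a free path.
\end{theorem}

The proofs in \cite{AY} rest on Terao's polynomial $B$ and on Abe's
structure theory of plus-one generated arrangements \cite{A5,A10}, which is
used to describe the non-free arrangements between $\B$ and $\A$. The two
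theorems are treated separately, and the second is divided into five cases
according to the exponents. Starting from the same theory, Chu \cite{C}
studied the free resolutions that arise when two hyperplanes are deleted from
a free arrangement. The result of \cite{C} in dimension three contains
Theorem \ref{two} for $\ell=3$.

We deduce both theorems from a single statement, in which the hyperplane may
be prescribed.

\begin{theorem}\label{main}
Let $\B\subset\A$ be free and put $n:=|\A\setminus\B|$. Assume that $n=2$,
or that $n=\ell=3$. Then for every $H\in\A\setminus\B$, at least one of
$\B\cup\{H\}$ and $\A\setminus\{H\}$ is free.
\end{theorem}

The bound $n\le3$ for $\ell=3$ is sharp by Example 3.1 in \cite{AY}.
Example \ref{four} below shows that the hypothesis $\ell=3$ cannot be dropped
when $n=3$.

Our proof never examines the module of a non-free arrangement. Suitable
bases for $D(\A)$ and $D(\B)$ differ only by a $2\times2$ matrix, whose
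determinant has degree $n\le3$. Some entry therefore has degree at most one.
One elementary operation then makes an entry divisible by $\alpha_H$, and
this produces a basis for $D(\B\cup\{H\})$ or for $D(\A\setminus\{H\})$.

The first and last parts of this argument use familiar devices. The first is
the usual removal of unit entries from a graded presentation matrix; its
analogue for $n=1$ belongs to the addition-deletion theory in \cite[\S4.3]{OT}.
A pair of distinguished basis elements also occurs in \cite{AY}, where it is
obtained from \cite{A10}. The last is the standard device of multiplying or
dividing one basis element by $\alpha_H$, as in Proposition 2.5 of \cite{AY}.
The simplification comes from joining these two devices directly through the
$2\times2$ matrix.

In \S2 we state the classical facts that are needed. The proofs and the
example are in \S3.

\section{Preliminaries}

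We refer to \cite{OT} for background. We write $f\doteq g$ when $f$ is a
non-zero scalar multiple of $g$.

\begin{theorem}[Saito's criterion, \cite{Sa}; Theorem 4.19, \cite{OT}]
\label{saito}
Derivations $\theta_1,\ldots,\theta_\ell\in D(\A)$ form a basis for $D(\A)$
if and only if $\det(\theta_i(x_j))\doteq Q(\A)$.
\end{theorem}

The next well-known fact is needed only when $n=\ell=3$.

\begin{prop}\label{euler}
If $\A\neq\emptyset$ is free, then the Euler derivation
$\theta_E:=\sum_i x_i\partial_{x_i}$ belongs to a homogeneous basis for
$D(\A)$.
\end{prop}

\noindent\textbf{Proof}.
Write $\theta_E=\sum_i f_i\theta_i$ in a homogeneous basis, and take
$H\in\A$. Then $1=\sum_i f_i\cdot\theta_i(\alpha_H)/\alpha_H$. So one of the
homogeneous polynomials $f_i$ is a non-zero constant, and $\theta_E$ can
replace $\theta_i$. \owari
\medskip

The remaining facts are used only in Example \ref{four}. We write
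$\chi(\A)\in\mathbb{Z}[t]$ for the characteristic polynomial of $\A$, and
$\A^H:=\{L\cap H\mid L\in\A\setminus\{H\}\}$ for the restriction to $H\in\A$.

\begin{theorem}\label{chi}
Let $H\in\A$.
\begin{itemize}
\item[(1)] {\rm(Theorem 2.56, \cite{OT})}
$\chi(\A)=\chi(\A\setminus\{H\})-\chi(\A^H)$.
\item[(2)] {\rm(Terao; Theorem 4.137, \cite{OT})} If $\A$ is free with
exponents $(d_1,\ldots,d_\ell)$, then $\chi(\A)=\prod_i(t-d_i)$.
\item[(3)] {\rm(Theorem 1.1, \cite{A2})} If $\A^H$ is free and $\chi(\A^H)$
divides $\chi(\A)$, then $\A$ is free.
\end{itemize}
\end{theorem}

\section{Main theorem}

\noindent\textbf{Proof of Theorem \ref{main}}.
Put $\alpha:=\alpha_H$ and $q:=Q(\A)/Q(\B)$, so that $\deg q=n$ and
$\alpha\mid q$. A single hyperplane is free, so we may assume that
$\B\neq\emptyset$.
\medskip

\textbf{Step 1: reduction to a $2\times2$ matrix}.
Choose homogeneous bases $\theta_1,\ldots,\theta_\ell$ for $D(\B)$ and
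$\eta_1,\ldots,\eta_\ell$ for $D(\A)$ with as many common members as
possible. Let these be $\eta_i=\theta_i$ for $i>r$. Since
$D(\A)\subset D(\B)$, after subtracting multiples of the common members from
$\eta_1,\ldots,\eta_r$ we have
$$
\eta_i=\sum_{j=1}^r m_{ij}\theta_j\qquad(1\le i\le r)
$$
with homogeneous $m_{ij}\in S$. Saito's criterion gives
$\det(m_{ij})\doteq q$. No $m_{ij}$ is a non-zero constant, for otherwise
$\eta_i$ could replace $\theta_j$ and give one more common member. Hence
$r\le\deg q=n$. Also $r\le\ell-1$ by Proposition \ref{euler}. Under either
hypothesis $r\le2$, and so
\begin{equation}\label{matrix}
\eta_1=a\theta_1+b\theta_2,\qquad
\eta_2=c\theta_1+d\theta_2,\qquad
\eta_i=\theta_i\quad(i\ge3),
\end{equation}
with $ad-bc\doteq q$. (If $r=1$, then $b=c=0$ and $d=1$.) By interchanging
$\theta_1$ with $\theta_2$, or $\eta_1$ with $\eta_2$, we can move any of the
four coefficients to any position.
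\medskip

\textbf{Step 2: making a coefficient divisible by $\alpha$}.
One of $ad$ and $bc$ is non-zero of degree $n\le3$. So some coefficient, say
$a$, is a constant or a linear form. The ideal $(\alpha,a)$ is therefore
prime or equal to $S$. It contains $ad$ and $q$, hence $bc$, and hence $b$
or $c$.

If $b\equiv fa \pmod\alpha$ with $f\in S$, replace $\theta_1$ by
$\theta_1+f\theta_2$; this turns $b$ into $b-fa$. If
$c\equiv fa\pmod\alpha$, replace $\eta_2$ by $\eta_2-f\eta_1$; this turns
$c$ into $c-fa$. Either way we get bases of the form \eqref{matrix} with a
coefficient divisible by $\alpha$. After renumbering, $\alpha\mid b$.
\medskip

\textbf{Step 3: conclusion}.
Since $\alpha$ divides both $b$ and
$\eta_1(\alpha)=a\,\theta_1(\alpha)+b\,\theta_2(\alpha)$, it divides $a$ or
$\theta_1(\alpha)$.

If $\alpha\mid a$, then $\eta_1/\alpha\in\Der S$. As $\alpha$ is coprime to
$\alpha_L$ for $L\neq H$, the derivations
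$\eta_1/\alpha,\eta_2,\ldots,\eta_\ell$ lie in $D(\A\setminus\{H\})$. Their
determinant is $\doteq Q(\A)/\alpha$, so $\A\setminus\{H\}$ is free by
Saito's criterion.

If $\alpha\mid\theta_1(\alpha)$, then
$\theta_1,\alpha\theta_2,\theta_3,\ldots,\theta_\ell$ lie in
$D(\B\cup\{H\})$, because $\theta_i=\eta_i\in D(\A)$ for $i\ge3$. Their
determinant is $\doteq\alpha Q(\B)$, so $\B\cup\{H\}$ is free by Saito's
criterion. \owari
\medskip

\noindent\textbf{Proof of Theorem \ref{two}}.
The case $H_1=H_2$ is trivial. Otherwise apply Theorem \ref{main} to
$\B=\A\setminus\{H_1,H_2\}$ and $H=H_2$, noting that
$\B\cup\{H_2\}=\A\setminus\{H_1\}$. \owari
\medskip

\noindent\textbf{Proof of Theorem \ref{three}}.
Theorem \ref{main} gives a free arrangement strictly between $\B$ and $\A$.
It differs from one of them by one hyperplane and from the other by two, and
Theorem \ref{two} fills the latter gap. \owari
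\medskip

For $n=3$ and $\ell=4$, Step 1 gives only $r\le3$. The following example,
which is independent of the proofs above, shows that the conclusion can then
fail.

\begin{example}\label{four}
In $\R^4$ put $z:=x_1+x_2+x_3+x_4$. Let $\B$ consist of the $13$ hyperplanes
defined by
$$
z,\qquad x_i,\qquad x_i+x_{i+1},\qquad z-x_i\qquad(i\in\mathbb{Z}/4).
$$
Up to order these forms are $z$, $\beta$ and $z-\beta$, where $\beta$ runs
over the positive roots of type $A_3$ with simple roots $x_1,x_2,x_3$. Thus
$\B$ is the cone over the Shi arrangement of type $A_3$, which is free with
exponents $(1,4,4,4)$ by \cite{Ath}. Let $\A:=\B\cup\{H_1,H_2,H_3\}$, where
$$
H_1:x_1+x_3=0,\qquad H_2:x_2+x_4=0,\qquad H_3:x_1=x_2.
$$
We claim that $\A$ is free, and that no arrangement strictly between $\B$ and
$\A$ is free.

For a set $I$ of three integers, let $\C_I$ be the cone over the nine lines
$u=k$, $v=k$, $u+v=k$ $(k\in I)$, with plane at infinity $w=0$. These lines
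form $27$ non-parallel pairs. They have $7$ triple points for
$I=\{-1,0,1\}$, and $6$ for $I=\{0,1,2\}$. Hence
$$
\chi(\C_{\{-1,0,1\}})=(t-1)(t-4)(t-5),\qquad
\chi(\C_{\{0,1,2\}})=(t-1)(t^2-9t+21).
$$
Substitution gives the following restrictions, where $L\in\B$ is the
hyperplane $x_3+x_4=0$.
$$
\begin{array}{c|c|c}
H&\text{coordinates }(u,v,w)\text{ on }H&\A^H\\ \hline
H_1&(x_2,x_4,x_1)&\C_{\{-1,0,1\}}\\
H_2&(x_1,x_3,x_2)&\C_{\{-1,0,1\}}\\
H_3&(x_3,x_4,-x_1)&\C_{\{0,1,2\}}\\
L&(x_1,x_2,x_3)&\C_{\{-1,0,1\}}\cup\{u=v\}
\end{array}
$$
In the first three rows, all ten planes are already cut out by members of
$\B$. Adding $H_1,H_2,H_3$ in turn and using Theorem \ref{chi} (1) and (2),
we get
\begin{align*}
\chi(\A)&=(t-1)\bigl[(t-4)^3-2(t-4)(t-5)-(t^2-9t+21)\bigr]\\
&=(t-1)(t-5)^3.
\end{align*}
The restriction of $\A^L$ to $u=v$ consists of the six lines $w=0$ and
$u=kw$ $(k=0,\pm\frac12,\pm1)$. It has rank two, so it is free, and its
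characteristic polynomial is $(t-1)(t-5)$. Therefore
$\chi(\A^L)=(t-1)(t-5)^2$. By Theorem \ref{chi} (3), first $\A^L$ and then
$\A$ is free.

On the other hand, Theorem \ref{chi} (1) gives
\begin{align*}
\chi(\A\setminus\{H_i\})&=(t-1)(t-5)(t^2-9t+21)\qquad(i=1,2),\\
\chi(\A\setminus\{H_3\})&=(t-1)(t-4)(t^2-10t+26).
\end{align*}
These polynomials have non-real roots, so no $\A\setminus\{H_i\}$ is free by
Theorem \ref{chi} (2). By Theorem \ref{two}, no $\B\cup\{H_i\}$ is free
either.
\end{example}

\end{document}
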